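# The exact coexistence threshold for an age-structured predator–prey system with cross-diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker proved that an unbounded continuum of coexistence equilibria bifurcates from the predator-only state of an age-structured predator–prey system with cross-diffusion. His theorem does not determine the parameters for which coexistence occurs. We prove that it occurs if and only if the prey fertility exceeds the bifurcation value. This holds in every dimension and for every strength of cross-diffusion. We also decide the alternatives left open in his other two theorems and find the growth exponent of the threshold. The a priori estimate used in the proof also gives global strong solutions of the triangular Shigesada–Kawasaki–Teramoto system in every dimension.

## 1. Known and new results

Let Ω ⊂ ℝⁿ be a smooth bounded domain and Q = (0,T)×Ω. Let (λ₁,φ) be the principal Dirichlet eigenpair of −Δ, with φ>0 and max φ=1. We study

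$$
\begin{aligned}
u_a-\Delta\big((d_1+\gamma v)u\big)&=-\alpha_1u^2-\alpha_2uv, & u(0)&=\eta B_1u,\\
v_a-d_2\Delta v&=-\beta_1v^2+\beta_2uv, & v(0)&=\xi B_2v,
\end{aligned}\tag{P}
$$

with u=v=0 on ∂Ω, where $B_iz=\int_0^Tb_i(a)z(a)\,da$. The constants dᵢ, αᵢ, βᵢ are positive and γ≥0. As in [W1], the profiles bᵢ∈L^∞(0,T) are nonnegative, positive near T, and normalized by $\int_0^Tb_ie^{-d_i\lambda_1a}da=1$.

Fix q>n+2. Let W be the space of functions in $W^{2,1}_q(Q)$ that vanish on (0,T)×∂Ω, and let W₊ be its positive cone. A *solution* is a pair (u,v)∈W₊² satisfying (P). It is a *coexistence state* if u≠0 and v≠0.

For η>1 there is a unique prey-only solution (u_η,0), and for ξ>1 a unique predator-only solution (0,v_ξ). Put u_η=0 for η≤1 and v_ξ=0 for ξ≤1. Let η₀(ξ) be the value of η for which the prey equation, linearized at (0,v_ξ), has a positive solution. Define ξ₀(η) in the same way from the predator equation at (u_η,0). Formula (3.2) gives both numbers precisely.

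### Previous results

To my knowledge, the best results for γ>0 are those of Walker [W1], written for d₁=d₂=1 and b₁=b₂.

- **Theorem 2.2 of [W1], the main theorem.** For ξ>1, an unbounded continuum of coexistence states bifurcates at η=η₀(ξ)>0. Blow-up at bounded η is not excluded, and neither is coexistence below η₀(ξ).
- **Theorem 2.3 of [W1].** Put δ=lim_{η→∞}ξ₀(η)∈[0,1). For δ<ξ<1, a continuum bifurcates from the prey-only branch. It is unbounded or reaches some η<1. The first alternative is conjectured.
- **Theorem 2.4 of [W1].** For fixed η>1, a continuum bifurcates at ξ₀(η). It is unbounded or joins the predator-only branch.

For γ=0, the sharp existence condition is known for ξ>δ, ξ≠1, under the extra assumption ∫b₂(a)a⁻¹da<∞ [W2, W3]. It is conjectured in [W2] that δ=0, and that under this assumption the two branches are joined for every η>1.

A priori bounds for (P) are closely related to the regularity problem for the triangular Shigesada–Kawasaki–Teramoto (SKT) system without self-diffusion. For that system, the best result I know gives global strong solutions for n≤4 [BDD]; see also the account in [Be]. There v is bounded by the maximum principle. In (P), the term +β₂uv prevents that argument.

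### New results

**Theorem 1.** *Let n≥1 and γ≥0.*

**(a) Compactness.** *For every R, the set of solutions (η,ξ,u,v) with 0≤η,ξ≤R is compact in ℝ²×W².*

**(b) Thresholds.** *The map η₀:[1,∞)→[1,∞) is an increasing homeomorphism, and ξ₀:[1,∞)→(0,1] is a decreasing homeomorphism. Define*

$$\eta_c(\xi)=\eta_0(\xi)\quad(\xi\ge1),\qquad \eta_c(\xi)=\xi_0^{-1}(\xi)\quad(0<\xi\le1).$$

**(c) Existence.** *For every ξ>0 there is a closed connected set of solutions (η,u,v) whose η-projection contains [η_c(ξ),∞). It consists of coexistence states and one further point. That point is (η_c,0,v_ξ) if ξ≥1, and $(\eta_c,u_{\eta_c},0)$ if ξ<1.*

**(d) Sharpness.** *There is ξ\*<1 such that for every ξ>ξ\*, in particular for every ξ≥1,*

$$\text{(P) has a coexistence state}\iff \eta>\eta_c(\xi).$$

*If γ=0, one can take ξ\*=0. For any ξ, there is no solution with u≠0 and η≤1.*

**(e) The branches are always joined.** *Let η>1 and ξ₁=η₀⁻¹(η). The coexistence states (ξ,u,v), together with (ξ₀(η),u_η,0) and $(\xi_1,0,v_{\xi_1})$, form a compact set. These two points lie in the same connected component of it.*

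**(f) Growth of the threshold.** *Let γ>0 and κ=(α₂+γλ₁)/β₁. As ξ→∞,*

$$\eta_0(\xi)=\xi^{o(1)}\Big(\int_0^T\frac{b_1(a)\,da}{(1+\xi a)^{\kappa}}\Big)^{-1}.$$

*In particular, $\eta_0(\xi)=\xi^{\kappa+o(1)}$ if b₁=0 near 0, and $\eta_0(\xi)=\xi^{\min(1,\kappa)+o(1)}$ if b₁ is bounded away from zero near 0.*

Thus the continuum in the main theorem of [W1] projects exactly onto [η₀(ξ),∞). In Theorem 2.3 of [W1], δ=0 and the conjectured alternative always holds. In Theorem 2.4, the branches are always joined, at a unique point. The two conjectures from [W2] also follow, without the extra assumption on b₂.

For γ>0 and ξ≤ξ\*, I prove only that η>η_c(ξ) is sufficient. Uniqueness of coexistence states is not claimed.

The proof of (a) also removes the dimension restriction in [BDD, Theorem 1] on smooth domains.

**Theorem 2.** *Let n≥1, mᵢ≥0 and cᵢⱼ>0. Let u⁰,v⁰∈C²(Ω̄) be nonnegative with zero normal derivative. For every T, the Neumann problem*

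$$u_t-\Delta((d_1+\gamma v)u)=u(m_1-c_{11}u-c_{12}v),\qquad v_t-d_2\Delta v=v(m_2-c_{21}u-c_{22}v)$$

*with initial value (u⁰,v⁰) has a nonnegative solution in $W^{2,1}_q(Q)^2$.*

**Credit for methods.** The spectral framework and the scalar comparison argument are Walker's [W1, W2]. Applying an inverse elliptic operator to obtain pointwise comparisons follows Fujie and Jiang [FJ]. Hölder estimates for a potential of the density appear in [CGV, BDD]. The duality method is due to Pierre and Schmitt [PS]. The main new steps are Lemma 3 and Steps 2 and 4 of Section 4.

## 2. Linear theory

Let E be the space of functions in $W_q^{2-2/q}(\Omega)$ that vanish on ∂Ω. The space W is an algebra and embeds compactly in C([0,T],C¹(Ω̄)). The maps Bᵢ:W→E are compact, and

$$\|B_iz\|_E+\|z\|_{C([0,T],C^1)}\le\varepsilon\|z\|_W+C_\varepsilon\|z\|_{L^q(Q)}.\tag{2.1}$$

With Dirichlet conditions, set

$$G=(-\Delta)^{-1},\qquad L=\alpha_2-\gamma\Delta .$$

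Both G and L⁻¹ preserve positivity. The prey equation reads $u_a-d_1\Delta u+L(vu)+\alpha_1u^2=0$.

### Standard facts

**(F1) Lᵖ theory** [LSU, IV.9; DHP]. Let μ∈C(Q̄) be positive and 1<p<∞. The equation z_a−μΔz=g, with zero initial data and zero Dirichlet or Neumann data, has a unique solution, and $\|z\|_{W^{2,1}_p}\le C\|g\|_p$. The constant depends on μ only through its positive upper and lower bounds and its modulus of continuity.

If

$$\mathcal A=-\mu\Delta+e\cdot\nabla+c,\qquad e\in C(\bar Q)^n,\quad c\in L^q(Q),$$

then z↦((∂_a+𝒜)z, z(0)) is an isomorphism W→L^q(Q)×E. It depends continuously on (μ,e,c)∈C×Cⁿ×L^q.

**(F2) Maximum principles.** The weak and strong maximum principles and Hopf's lemma hold for strong solutions with bounded coefficients [Li]. They extend to c∈L^q. Indeed, choose h∈W with h_a−μΔh=−c. Then e^{−h}z satisfies an equation with bounded coefficients.

**(F3) Krylov–Safonov estimate** [Li, Ch. VII]. Suppose P∈W solves P_a=νΔP, where ν is measurable and 0<ν₀≤ν≤ν₁. Then $\sup_a\|P(a)\|_{C^\theta(\bar\Omega)}\le C\|P(0)\|_{C^1}$. Here θ∈(0,1) and C depend only on ν₀, ν₁ and Q.

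**(F4) Heat semigroup** [Lu, §§2.2, 3.1.5]. Let X=C₀(Ω) for Dirichlet conditions and X=C(Ω̄) for Neumann conditions. The heat semigroup is a positive, strongly continuous contraction semigroup on X. For f∈X, θ∈(0,1) and τ in a bounded interval,

$$\tau^{1/2}\|\nabla e^{\tau\Delta}f\|_\infty+\tau\|\Delta e^{\tau\Delta}f\|_\infty\le C\|f\|_\infty,\qquad \|\Delta e^{\tau\Delta}f\|_\infty\le C\tau^{\theta/2-1}\|f\|_{C^\theta}.$$

**(F5) Continuation theorem of Leray–Schauder and Browder** [Br]. Let K be a nonempty closed bounded convex subset of a Banach space. Let F:[0,1]×K→K be continuous with relatively compact image. Then {(t,x):F(t,x)=x} contains a compact connected set that projects onto [0,1].

By (F1) and (2.1),

$$z(0)=\sigma B_iz\quad\Longrightarrow\quad\|z\|_W\le C\big(\|(\partial_a+\mathcal A)z\|_q+\|z\|_q\big).\tag{2.2}$$

The constant depends on μ as in (F1), and on bounds for σ, ‖e‖_∞ and ‖c‖_q. Compactness of Bᵢ and (F1) also give the following principle.

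**(C)** Let z_j be bounded in W, with (∂_a+𝒜_j)z_j=g_j and z_j(0)=σ_jBᵢz_j. If the coefficients, the numbers σ_j and the functions g_j∈L^q converge, then a subsequence of z_j converges in W.

### Reproduction numbers

Fix B∈{B₁,B₂}. For Φ∈E, solve (∂_a+𝒜)z=0 with z(0)=Φ, and set HΦ=Bz. The operator H is compact and strongly positive on E.

By the Krein–Rutman theorem, its spectral radius spr(𝒜)>0 is a simple eigenvalue, with a positive eigenvector and a strictly positive eigenfunctional ℓ. We call the solution starting from this eigenvector the *principal solution*. Since the eigenvalue is simple, these objects, once normalized, depend continuously on the coefficients.

Suppose (∂_a+𝒜)z=g and z(0)=σBz with σ>0. Let y solve (∂_a+𝒜)y=g with y(0)=0. Applying ℓ to z(0)=σHz(0)+σBy gives

$$(1-\sigma\operatorname{spr}\mathcal A)\,\ell(z(0))=\sigma\,\ell(By).\tag{2.3}$$

If also z(0)≥0 and z(0)≠0, then (F2) and the positivity of bᵢ near T yield

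$$g=0\ \Rightarrow\ \sigma\operatorname{spr}\mathcal A=1,\qquad\quad g\le0,\ g\ne0\ \Rightarrow\ \sigma\operatorname{spr}\mathcal A>1.\tag{2.4}$$

For c∈C(Q̄) and v∈W₊, define

- rᵢ(c)=spr(−dᵢΔ−c), using Bᵢ;
- ρ(v,c)=spr(z↦−d₁Δz+L(vz)+cz), using B₁.

The second operator equals −(d₁+γv)Δ−2γ∇v·∇+(α₂v−γΔv+c), so it belongs to the class in (F1). The normalization of bᵢ gives rᵢ(0)=ρ(0,0)=1. By (2.4), rᵢ is strictly increasing in c.

If z is the principal solution for ρ(v,c) and m(a)=∫z(a)φ, then

$$m'=-\int_\Omega\big(d_1\lambda_1+(\alpha_2+\gamma\lambda_1)v+c\big)z\varphi,\qquad \rho(v,c)\,m(0)=\int_0^Tb_1m.\tag{2.5}$$

The lack of a monotonicity property for ρ is the obstacle identified in [W1, Remark 5.1]. The next lemma supplies it.

**Lemma 3.** *Let v₁≤v₂ in W₊ and c≥0. Then ρ(v₂,c)<ρ(v₁,0), unless v₁=v₂ and c=0.*

*Proof.* Let z₁ and z₂ be the principal solutions for ρ(v₁,0) and ρ(v₂,c), and let σ₁, σ₂ be the reciprocals of these numbers. Then pᵢ=L⁻¹zᵢ belongs to W₊ and satisfies pᵢ(0)=σᵢB₁pᵢ≠0. Put

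$$\mathcal N=-d_1\Delta+v_1L=-(d_1+\gamma v_1)\Delta+\alpha_2v_1.$$

Applying L⁻¹ to the equations for z₁ and z₂ gives

$$(\partial_a+\mathcal N)p_1=0,\qquad(\partial_a+\mathcal N)p_2=-(v_2-v_1)z_2-L^{-1}(cz_2)\le0 .$$

Since z₂>0 in Q, the last right side is nonzero outside the excluded case. By (2.4), σ₁ spr 𝒩=1<σ₂ spr 𝒩. ∎

**Lemma 4.** *Let z,v∈W₊ satisfy z_a≤Δ((d₁+γv)z) and z(0)=σB₁z. Then Gz is nonincreasing in a. With C independent of z, v and σ,*

$$z(0)\le C\sigma\,Gz(0),\qquad\|z(a)\|_1\le\|z(0)\|_1\le C\sigma\int z(0)\varphi .$$

*Proof.* We have (Gz)_a≤−d₁z. Hence d₁∫₀ᵀz da≤Gz(0), which gives the first estimate. Integrating it over Ω, and using the symmetry of G and G1≤Cφ, gives the last. The middle one holds because (d₁+γv)z has nonpositive outer normal derivative. ∎

## 3. The scalar problem and the thresholds

Let (d,β,B,r) be either (d₁,α₁,B₁,r₁) or (d₂,β₁,B₂,r₂). For σ>0 and c∈C(Q̄), consider

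$$y_a-d\Delta y=cy-\beta y^2,\qquad y(0)=\sigma By.\tag{3.1}$$

A *subsolution* is an element of W₊ satisfying both relations with ≤. Write h_M(a)=M/(1+βMa), so that h_M′=−βh_M².

**Lemma 5.** *Problem (3.1) has a nonzero solution in W₊ if and only if σr(c)>1. This solution is unique and dominates every subsolution. Denote it by Y(σ,c), and put Y=0 when σr(c)≤1. Then:*

1. *Y is continuous into W and bounded on bounded sets.*
2. *With M=‖Y(0)‖_∞, we have Y≤‖c‖_∞/β+h_M and M≤Cσ(‖c‖_∞+log(1+βTM)).*
3. *Let χ∈C²(Ω̄) vanish on ∂Ω, with 0≤χ≤1 and −Δχ≤Λχ for some Λ>0. For large σ we have Y(σ,0)≥g_σ(a)χ, where g_σ>0 and $\beta\int_0^ag_\sigma\ge\log(1+c_0\sigma a)$. The constant c₀>0 is independent of σ.*

*Proof.* **Necessity and comparison.** A nonzero solution y satisfies 1=σr(c−βy)<σr(c). Let ỹ≠0 be a subsolution and w=y−ỹ. Then

$$w_a-d\Delta w-(c-\beta y-\beta\tilde y)w\ge0,\qquad w(0)\ge\sigma Bw.$$

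The associated operator H therefore satisfies (1−σH)w(0)≥0. Its spectral radius is r(c−βy−βỹ)<1/σ. The Neumann series gives w(0)≥0, and hence w≥0. This also proves uniqueness.

**Upper bounds.** The function ȳ=‖c‖_∞/β+h_M is a supersolution of the differential equation. Comparison and the birth condition give item 2. Together with (2.2), this gives the boundedness in item 1.

**Existence.** Let σr(c)>1. Choose τ>0 with σr(c−2τ)>1, and let ψ be the principal solution for r(c−2τ). Choose M so large that σBȳ≤ȳ(0). For small ε, the function y⁰=εψ is a subsolution lying below ȳ.

Let y^{j+1} solve the differential equation with initial value σBy^j. By comparison, y^j increases and stays below ȳ. By (F1) and (2.1), ‖y^{j+1}‖_W≤C+½‖y^j‖_W. The limit is therefore a nonzero solution.

**Continuity.** Let (σ_j,c_j)→(σ,c). By (C), every subsequence of Y(σ_j,c_j) has a further subsequence converging in W to a solution of (3.1). If σr(c)≤1, this solution is zero. Otherwise a fixed small multiple εψ is a subsolution for all large j, so the limit is nonzero. In both cases the limit is Y(σ,c).

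**Lower bound.** Let g′=−dΛg−βg² with g(0)=t. Then gχ satisfies the differential inequality for a subsolution. The function g increases with t, so Bg≥c₁>0 for t≥1. Thus t=c₁σ gives a subsolution for large σ. Finally,

$$\beta\int_0^ag=\log\Big(1+\beta t\,\frac{1-e^{-d\Lambda a}}{d\Lambda}\Big)\ge\log(1+c_0\sigma a).\qquad∎$$

Write Y₁ and Y₂ for the two versions of Y. Then u_η=Y₁(η,0), v_ξ=Y₂(ξ,0), and

$$\eta_0(\xi)=\frac1{\rho(v_\xi,0)},\qquad\xi_0(\eta)=\frac1{r_2(\beta_2u_\eta)}.\tag{3.2}$$

These are the bifurcation values of [W1].

### Proof of Theorem 1(b)

Both functions are continuous and equal 1 at 1. If 1≤ξ<ξ′, Lemma 5 gives v_ξ≤v_{ξ′}, and the birth conditions show that v_ξ≠v_{ξ′}. By Lemma 3, η₀ is strictly increasing. In the same way, the monotonicity of r₂ shows that ξ₀ is strictly decreasing.

Suppose that η₀ is bounded. Let z be the principal solution for ρ(v_ξ,0), normalized so that m=∫zφ has m(0)=1. Lemma 4 and the Cauchy–Schwarz inequality give m²≤C∫zφ², uniformly in ξ. By (2.5) and Lemma 5(3) with χ=φ,

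$$m'\le-\alpha_2g_\xi\int z\varphi^2\le-c\,g_\xi m^2 .$$

Thus m≤1, and m(a)→0 as ξ→∞ for every a>0. This contradicts 1=η₀(ξ)∫b₁m.

For ξ₀, take a ball D⋐Ω with principal Dirichlet eigenpair (λ_D,φ_D). Let ψ be the principal solution for r₂(β₂u_η), and put m=∫_Dψφ_D. Green's formula and Lemma 5(3) give

$$m'\ge\big(-d_2\lambda_D+\beta_2g_\eta\min_{\bar D}\varphi\big)m.$$

Hence $r_2(\beta_2u_\eta)=m(0)^{-1}\int b_2m\ge c\int b_2(1+c_0\eta a)^{c'}da$ with c,c′>0. This tends to infinity with η. ∎

## 4. A priori estimates: proof of Theorem 1(a)

Let (u,v) be a solution with η,ξ≤R. Constants depend only on R and the fixed data. Put

$$\mu=d_1+\gamma v,\qquad f=\alpha_1u^2+\alpha_2uv,\qquad p=Gu.$$

**Step 1: u(0) and p are bounded.** The function m=∫uφ satisfies m′≤−α₁∫u²φ≤−cm². So m(a)≤m(0)/(1+cm(0)a). The birth condition gives m(0)≤C log(1+cTm(0)), and hence m(0)≤C.

By Lemma 4, ‖u(0)‖₁≤C and

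$$\|u(0)\|_\infty\le C\|Gu(0)\|_\infty\le C\|u(0)\|_q\le C\|u(0)\|_\infty^{1-1/q}.$$

Thus u(0)≤C and 0≤p≤Gu(0)≤C.

**Step 2: v is bounded.** If γ=0, then u≤C by the maximum principle, and Lemma 5 bounds v.

Let γ>0. Applying G to the prey equation gives

$$p_a-d_2\Delta p=(d_2-d_1-\gamma v)u-Gf .$$

The term −γuv can absorb the growth term of the predator. With K=2β₂/γ and A=K|d₂−d₁|/β₂, we obtain

$$(\partial_a-d_2\Delta)(v+Kp)\le-\beta_1v^2+\beta_2u(A-v).$$

Let M=‖v(0)‖_∞ and h=M/(1+β₁Ma), and set

$$w=v+Kp-A-K\|p\|_\infty-h.$$

Then w≤0 on the parabolic boundary. On {w>0} we have v>A+h, so (∂_a−d₂Δ)w≤−β₁v²+β₁h²≤0 there. Testing with w₊ gives w≤0, and hence v≤C+h.

The birth condition now gives M≤C+C log(1+β₁TM). Thus M≤C and v≤C.

**Step 3: heat averages of u.** Let ũ∈W₊ solve ũ_a−d₁Δũ=f with ũ(0)=0, and put P=G(u+ũ). Then

$$P_a=-(\mu u+d_1\tilde u)=\nu\Delta P,\qquad\nu=\frac{\mu u+d_1\tilde u}{u+\tilde u},$$

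where we set ν=d₁ if u+ũ=0. By Step 2, d₁≤ν≤C. By Step 1, P(0)=Gu(0) is bounded in C¹. So (F3) bounds P(a) in C^θ, uniformly in a.

Let $S(\tau)=e^{d_2\tau\Delta}$. Since 0≤u≤−ΔP, (F4) gives

$$0\le S(\tau)u(a)\le-\Delta S(\tau)P(a)\le C\tau^{\theta/2-1}\qquad(0<\tau\le T).\tag{4.1}$$

The right side is integrable at τ=0 in every dimension.

**Step 4: v has a uniform modulus of continuity.** Let g=β₂uv−β₁v². By Step 2, |g|≤C(u+v). Positivity of S and (4.1) give

$$\|S(\tau)g(s)\|_\infty\le C\tau^{\theta/2-1}.\tag{4.2}$$

Write v(a)=S(a)v(0)+N(a), and for ε>0 truncate the Duhamel term:

$$N(a)=\int_0^aS(a-s)g(s)\,ds,\qquad N_\varepsilon(a)=\int_0^{(a-\varepsilon)_+}S(a-s)g(s)\,ds .$$

By (4.2), N is bounded and ‖N−N_ε‖_∞≤Cε^{θ/2}. Writing S(τ)=S(τ/2)S(τ/2) and using (F4) and (4.2), we bound S(τ)g(s), ∇S(τ)g(s) and ΔS(τ)g(s) by C_ε for τ≥ε. So N_ε is Lipschitz on Q̄, with a constant independent of the solution. By the Arzelà–Ascoli theorem, the functions N form a precompact subset of C(Q̄).

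The birth condition reads

$$v(0)=\xi\int_0^Tb_2(a)S(a)v(0)\,da+\xi B_2N.$$

The first term is bounded in C¹, by (F4) and Step 2. The second ranges over a precompact set. So the initial values v(0) form a precompact subset of C₀(Ω). It follows that the functions v=S(·)v(0)+N form a precompact subset of C(Q̄).

**Step 5: u is bounded in L^q(Q).** Let 0≤ψ∈C_c^∞(Q). Solve

$$\zeta_a+\mu\Delta\zeta=-\psi,\qquad\zeta(T)=0,\qquad\zeta|_{\partial\Omega}=0.$$

Then ζ∈W₊. By Step 4 and (F1), ‖ζ_a‖_{q′}≤C‖ψ‖_{q′}, where q′=q/(q−1). Testing the prey equation with ζ gives

$$\int_Qu\psi=\int_\Omega u(0)\zeta(0)-\int_Qf\zeta\le\|u(0)\|_\infty\|\zeta_a\|_{L^1(Q)}\le C\|\psi\|_{q'}.$$

Hence ‖u‖_q≤C.

**Step 6: conclusion.** Now g is bounded in L^q, so (2.2) gives ‖v‖_W≤C. The prey equation is

$$u_a-\mu\Delta u-2\gamma\nabla v\cdot\nabla u+(\alpha_1u+\alpha_2v-\gamma\Delta v)u=0 .$$

Its drift is bounded, and its zero-order coefficient is bounded in L^q. So (2.2) gives ‖u‖_W≤C.

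Any sequence of solutions therefore has a subsequence along which the parameters converge and u, v converge uniformly. Applying (C) first to v and then to u gives convergence in W². The limit is a solution. ∎

## 5. Existence and sharpness

### Necessary conditions

If u≠0, then (2.4) and Lemma 3 give 1=ηρ(v,α₁u)<η. This is the last assertion of (d). Every coexistence state satisfies

$$\eta\,\rho(v,\alpha_1u)=1,\qquad\xi\,r_2(\beta_2u-\beta_1v)=1.\tag{5.1}$$

Moreover v=Y₂(ξ,β₂u)≥v_ξ, because v_ξ is a subsolution. Lemma 3 gives ρ(v,α₁u)<ρ(v_ξ,0). Therefore

$$\text{every coexistence state satisfies }\ \eta>\eta_0(\xi).\tag{5.2}$$

The identities (5.1) pass to limits in ℝ²×W². So a limit of coexistence states that is not itself a coexistence state has one of the forms

$$(u,v)=(0,v_\xi),\ \ \xi\ge1,\ \ \eta=\eta_0(\xi);\qquad\quad(u,v)=(u_\eta,0),\ \ \eta>1,\ \ \xi=\xi_0(\eta).\tag{5.3}$$

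### A fixed-point formulation

Call a solution *saturated* if it is one of the following:

- a coexistence state;
- (0,v_ξ) with η≤η₀(ξ);
- (u_η,0) with η>1 and ξ≤ξ₀(η).

**Lemma 6.** *For every compact segment Γ⊂(0,∞)², there is a compact connected set of saturated solutions (η,ξ,u,v) that projects onto Γ.*

*Proof.* For 0≤u∈C(Q̄), put

$$V(\xi,u)=Y_2(\xi,\beta_2u),\qquad\mathcal R(\xi,u)=\rho(V(\xi,u),\alpha_1u).$$

Let Z(ξ,u)∈W₊ be the principal solution for ℛ(ξ,u) with ‖Z‖_∞=1. All three maps are continuous. On bounded sets, V is bounded in W, and ℛ is bounded away from zero by (2.5). Hence Z is bounded in W by (2.2).

Choose R with Γ⊂(0,R]². By (a), there is s₀ such that ‖u‖_∞<s₀ for all solutions with η,ξ≤R. Let π be the nearest-point projection of ℝ onto [0,s₀], and set

$$K=[0,s_0]\times\{z\in C(\bar Q):0\le z\le1\},$$

$$F(\eta,\xi;s,z)=\Big(\pi\big(s+\eta\mathcal R(\xi,sz)-1\big),\ Z(\xi,sz)\Big).$$

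Then (F5) applies to F:Γ×K→K.

At a fixed point, put u=sz and v=V(ξ,u). This pair solves (P) with parameters (1/ℛ,ξ), and ‖u‖_∞=s. There are three cases.

- If s=s₀, then 1/ℛ≤η≤R. This contradicts the choice of s₀.
- If 0<s<s₀, then 1/ℛ=η. Either v≠0, or else u=u_η and ξr₂(β₂u_η)≤1 by Lemma 5.
- If s=0, then (u,v)=(0,v_ξ), which solves (P) for every η. Also η≤1/ℛ(ξ,0)=η₀(ξ).

So every fixed point gives a saturated solution with parameters (η,ξ). The map to (η,ξ,sZ(ξ,sz),V(ξ,sz)) is continuous into ℝ²×W², and so it preserves compactness and connectedness. ∎

We will use the following elementary observation.

**(T)** Suppose a connected set Σ lies in A∪D and meets both A and D, where A and D are closed and A∩D={x}. Then x∈Σ, and Σ∩D is connected.

Indeed, x∈Σ by connectedness, and collapsing Σ∩A to x is a continuous retraction onto Σ∩D.

### Proof of Theorem 1(c)

Fix ξ>0. Let x be the exceptional point named in (c). Let D consist of x and all coexistence states with this ξ. By (5.3) and (b), D is closed.

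The saturated solutions with η≥1 that are not coexistence states form the compact set

$$A=\begin{cases}\{(\eta,0,v_\xi):1\le\eta\le\eta_c\},&\xi\ge1,\\ \{(\eta,u_\eta,0):1\le\eta\le\eta_c\},&\xi<1.\end{cases}$$

We have A∩D={x}. Apply Lemma 6 on 1≤η≤R, where R>η_c. The resulting set meets A at η=1 and meets D at η=R. By (T), the component of x in D reaches η=R. Since R is arbitrary, this component has the required properties. ∎

### Proof of Theorem 1(e)

Fix η>1, and let D be the set described in (e). By (5.2), all its points satisfy ξ≤ξ₁. By (a) and (5.3), D is compact. Since ξ>0 on D, we can choose ξ₋>0 below every value of ξ on D.

Apply Lemma 6 on ξ₋≤ξ≤ξ₁. The resulting set lies in A∪D, where

$$A=\{(\xi,u_\eta,0):\xi_-\le\xi\le\xi_0(\eta)\}.$$

It meets A at ξ₋. It also contains $(\xi_1,0,v_{\xi_1})$, which by (5.2) is the only saturated solution at ξ₁. Now apply (T). ∎

### Proof of Theorem 1(d)

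Sufficiency follows from (c). For ξ≥1, necessity is (5.2).

For ξ<1 it is enough to show that u≤u_η. Indeed, (5.1) then gives 1<ξr₂(β₂u_η), which means η>η_c(ξ). If γ=0, then u is a subsolution of the problem defining u_η, and we are done.

Let γ>0, and suppose that no ξ\*<1 works. Then there are coexistence states with ξ_j↑1 and 1<η_j≤η_c(ξ_j)→1. The only solution at (η,ξ)=(1,1) is zero, so (a) gives (u_j,v_j)→0 in W².

Put s_j=‖u_j‖_∞, t_j=‖v_j‖_∞ and $e_i=e^{-d_i\lambda_1a}\varphi$. By (2.2), (C) and the simplicity of the principal eigenvalue,

$$u_j/s_j\to e_1,\qquad v_j/t_j\to e_2\qquad\text{in }W.$$

The difference $w_j=u_{\eta_j}-u_j$ satisfies

$$(\partial_a+\mathcal A_j)w_j=L(u_jv_j),\qquad w_j(0)=\eta_jB_1w_j,\qquad\mathcal A_j=-d_1\Delta+\alpha_1(u_{\eta_j}+u_j).$$

Since $\eta_jr_1(-\alpha_1u_{\eta_j})=1$, the numbers ε_j=1−η_j spr 𝒜_j are positive. They tend to zero. The eigenfunctionals ℓ_j, suitably normalized, converge to ℓ(Φ)=∫Φφ. By (2.3),

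$$\frac{\varepsilon_j\,\ell_j(w_j(0))}{s_jt_j}\longrightarrow\ell(B_1y),\qquad\text{where } y_a-d_1\Delta y=L(e_1e_2),\quad y(0)=0 .$$

This limit is positive, because ∫L(e₁e₂)φ=(α₂+γλ₁)∫e₁e₂φ>0 at every age. Therefore ℓ_j(w_j(0))>0 for large j, and s_jt_j/‖w_j‖_W→0.

By (C), a subsequence of w_j/‖w_j‖_W converges in W to a nonzero solution of w_a=d₁Δw, w(0)=B₁w. This solution is a multiple of e₁. The multiple is positive, since ℓ(w(0))≥0.

Convergence in C([0,T],C¹(Ω̄)) and Hopf's lemma for φ now give w_j≥0 for large j in the subsequence. As noted above, this implies η_j>η_c(ξ_j), a contradiction. ∎

## 6. Growth of the threshold: proof of Theorem 1(f)

Let $I(\xi)=\int_0^Tb_1(1+\xi a)^{-\kappa}da$, and let z be the principal solution for ρ(v_ξ,0).

**Upper bound for η₀.** By Lemma 5(2), v_ξ≤M/(1+β₁Ma), where M≤C_εξ^{1+ε} for every ε>0. Then (2.5) gives

$$\frac1{\eta_0(\xi)}\ge e^{-d_1\lambda_1T}\int_0^Tb_1(1+\beta_1Ma)^{-\kappa}da\ge c_\varepsilon\,\xi^{-\varepsilon\kappa}I(\xi).$$

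**Lower bound for η₀.** Fix 0<κ′<κ. Choose s∈(0,1) with α₂+γsλ₁>β₁κ′. The function Φ=φ^s satisfies ΔΦ≤0 and

$$(\alpha_2-\gamma\Delta)\Phi=\omega\Phi,\qquad\omega=\alpha_2+\gamma s\lambda_1+\gamma s(1-s)\frac{|\nabla\varphi|^2}{\varphi^2}.$$

Let χ=tanh(kφ) with k≥1. Then χω≥β₁κ′ in Ω if k is large. Near ∂Ω this holds because tanh(φ)ω→∞, by Hopf's lemma and γ>0. On the remaining compact set, χ→1 uniformly as k→∞.

Fix such a k. Since t sech²t≤tanh t for t≥0,

$$-\Delta\chi\le(2k^2\|\nabla\varphi\|_\infty^2+\lambda_1)\chi.$$

So Lemma 5(3) gives v_ξ≥g_ξχ for large ξ.

For y∈W²_q(Ω) vanishing on ∂Ω, we have ∫ΦΔy=∫yΔΦ. Indeed, yΔΦ=O(φ^{s−1}) is integrable, and the boundary terms on {φ=τ} are O(τ^s). Hence m=∫zΦ satisfies

$$m'=d_1\int z\Delta\Phi-\int v_\xi\,\omega z\Phi\le-\beta_1\kappa'g_\xi m .$$

Using the birth condition, we obtain

$$\frac1{\eta_0(\xi)}\le\int_0^Tb_1(1+c_0\xi a)^{-\kappa'}da\le C\xi^{\kappa-\kappa'}I(\xi).$$

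Since ε>0 and κ′<κ are arbitrary, η₀(ξ)I(ξ)=ξ^{o(1)}. The two special cases follow by evaluating I(ξ). ∎

## 7. Proof of Theorem 2

All boundary conditions in this section are of Neumann type. Given w∈C(Q̄), first solve

$$v_t-d_2\Delta v=v(m_2-c_{21}w_+-c_{22}v),\qquad v(0)=v^0,$$

and then, with μ=d₁+γv, the linear problem

$$z_t-\Delta(\mu z)=z(m_1-c_{11}w_+-c_{12}v),\qquad z(0)=u^0 .$$

The maximum principle gives z≥0 and 0≤v≤max(‖v⁰‖_∞, m₂/c₂₂). By the L^q theory, w↦z is continuous and compact on C(Q̄).

If w=λz with λ∈[0,1], then (u,v)=(w,v) solves the system with initial value (λu⁰,v⁰). By Schaefer's fixed-point theorem, it suffices to bound these u uniformly in C(Q̄).

The reaction term f of the u-equation satisfies f≤K:=m₁²/(4c₁₁). Let ũ≥0 solve ũ_t−d₁Δũ=K−f with ũ(0)=0. Put $P=\int_0^t(\mu u+d_1\tilde u)$, and define ν as in Step 3 of Section 4. Then

$$\nu^{-1}P_t=u+\tilde u=\Delta P+\lambda u^0+Kt,\qquad P_t\ge0,\qquad P(0)=0 .$$

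We apply [BDD, Theorem 4], which holds in every dimension. It gives a Hölder bound on Q̄ for nonnegative Neumann solutions of ν⁻¹P_t−ΔP=F with P_t≥0 and P(0)=0. The exponent and the bound depend only on Q, ‖F‖_∞ and the positive upper and lower bounds for ν.

Since 0≤u≤C+ΔP, (F4) gives ‖S(τ)u(t)‖_∞≤Cτ^{θ/2−1}. The reaction term of the v-equation is bounded in absolute value by C(u+v), and v(0) is fixed. Step 4 therefore gives a uniform modulus of continuity for v.

Step 5 now applies, with the additional term K∫_Qζ≤C‖ψ‖_{q′}, and gives ‖u‖_q≤C. As in Step 6, the L^q estimates bound first v and then u in $W^{2,1}_q(Q)\subset C(\bar Q)$. ∎
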